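\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\lm}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\ito}{\int_{\Omega}}
\newcommand{\tK}{\tilde K}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}

\title{The Solvability Threshold of the Relativistic Chern--Simons--Higgs Vortex Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simple gauge group and every configuration of vortices, the coupling needed to solve the relativistic Chern--Simons--Higgs equations over a doubly periodic domain is determined up to a factor depending only on the group. An example with a non-Cartan $2\times2$ coupling matrix shows that the set of couplings admitting a solution can be disconnected.
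\end{abstract}

\section{Introduction}

Self-dual Chern--Simons--Higgs theory \cite{HKP,JW,D} attaches to a simple Lie algebra of rank $n$, with Cartan matrix $K=(K_{ij})$, the elliptic system
\begin{equation}\label{I1}
\Delta u_i=\lm\Big(\sum_{j,k=1}^nK_{kj}K_{ji}\re^{u_j}\re^{u_k}-\sum_{j=1}^nK_{ji}\re^{u_j}\Big)+4\pi\sum_{j=1}^{N_i}\delta_{p_{ij}},\quad i=1,\dots,n.
\end{equation}
Here $\lm>0$ is the coupling constant and the $p_{ij}$ are prescribed vortex points, $N=\sum N_i$ in all. Over the full plane there is a solution for every $\lm$ \cite{Y}. Over a doubly periodic domain $\Omega$ there is none for small $\lm$, and the basic question is how large $\lm$ must be.

When $n=1$, Caffarelli and Yang \cite{CY} and Tarantello \cite{T} proved that solutions exist exactly when $\lm\ge\lm_c$, for some $\lm_c>16\pi N/|\Omega|$ depending on the vortex points. Huang and Lin \cite[Theorem 2.1]{HL} obtained the upper bound $\lm_c\le N^{cN}$, uniformly in the points. For systems, existence for large $\lm$ is due to Nolasco and Tarantello \cite{NT} for $SU(3)$, to Han and Yang \cite{HY} for $SU(n+1)$, and to Han, Lin and Yang \cite{HLY} for all simple Lie algebras. Han and Tarantello \cite{HT} found a second solution for $SU(n+1)$ with $3\le n\le5$. The theorems of \cite{HY,HLY} give nonexistence for $\lm\le\lm_0$, where $\lm_0$ is of order $N/|\Omega|$, and existence for $\lm>\lm_1$, where $\lm_1$ is not estimated. It is observed in \cite{HLY} that the scalar comparison argument is unavailable, so that existence for sufficiently large $\lm$ might be all that can be expected.

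The aim of this paper is to close the gap between these two conditions up to a constant factor. We define a number $\Theta$ by counting vortices in discs, and prove that \eqref{I1} has no solution for $\lm\le c\Theta^2$ and has one for $\lm\ge C\Theta^2$. To our knowledge this is new even for $n=1$. One would like to replace the two bounds by one critical value, as in the scalar case. We show that this is impossible in the class of matrices treated in \cite{HLY}.

The proofs replace constrained minimization by scalar inequalities for convex functions of $(u_1,\dots,u_n)$. Several ideas are borrowed. That a vortex of high multiplicity is a disc bounded by a domain wall is known in physics \cite{BG}. We use the monotone scheme of \cite{CY}, invariant convex sets as in \cite{W}, and one-dimensional barriers as in \cite{BCN}. Lemma \ref{harnack} is in the spirit of \cite{IS}. The merging of clusters is modelled on the vortex ball construction \cite{J,S} and on bootstrap percolation \cite{AL}.

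Section 2 states the results. Sections 3 and 4 prove the existence theorem and construct the example, and Section 5 contains some remarks.

\section{Existence theorem}

As in \cite{HLY}, we assume that $K^\tau=PS$, where $P={\rm diag}\{P_1,\dots,P_n\}$ with $P_i>0$, and $S$ is symmetric and positive definite, has nonpositive off-diagonal entries, and has an inverse with positive entries. We call such $K$ \emph{admissible}. The Cartan matrices of all simple Lie algebras are admissible \cite{HLY}.

Put $R_i=\sum_j((K^\tau)^{-1})_{ij}$ and $\tK=K^\tau{\rm diag}\{R_1,\dots,R_n\}$. The translation $u_i\to u_i+\ln R_i$ turns \eqref{I1} into
\begin{equation}\label{sys}
\Delta\mathbf u=-\lm\tK\mathrm U\bQ+4\pi\mathbf s,\qquad \bQ=\tK(\one-\bU),
\end{equation}
where $U_i=\re^{u_i}$, $\bU=(U_1,\dots,U_n)^\tau$, $\mathrm U={\rm diag}\{U_1,\dots,U_n\}$, $\one=(1,\dots,1)^\tau$ and $s_i=\sum_j\delta_{p_{ij}}$. Let $\Delta u_i^0=4\pi s_i-4\pi N_i/|\Omega|$. By a solution we mean $u_i=u_i^0+v_i$ with $v_i$ smooth and periodic.

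Assume $N\ge1$ and extend the vortices periodically to $\bfR^2$. Let $\cN(x,r)$ be the number of vortices, of all components and with multiplicity, in the closed disc $\bar B(x,r)$. Define
\begin{equation}\label{Theta}
\Theta=\max_{p\in\{p_{ij}\}}\ \inf_{r>0}\ \frac{\cN(p,r)}{r}.
\end{equation}

\begin{theorem}\label{th1}
Let $K$ be admissible. There are constants $c,C>0$, depending only on $K$, such that the following hold for every doubly periodic domain $\Omega$ and all vortex points, distinct or not.

{\rm (i)} (Necessary condition) If $\lm\le c\,\Theta^2$, the system \eqref{sys} has no solution.

{\rm (ii)} (Sufficient condition) If $\lm\ge C\Theta^2$, the system \eqref{sys} has a solution.

{\rm (iii)} (Asymptotic behavior) The solution in {\rm(ii)} can be chosen so that
\[
\ito(\re^{u_i}-1)^2\,\ud x\le\frac{CN^2}{\lm},\quad i=1,\dots,n.
\]
\end{theorem}

Thus, up to constants, the threshold does not depend on how the vortices are shared among the components, and it equals the scalar critical value $\lm_c$ of the same points. Let $2\rho$ be the length of a shortest period of $\Omega$.

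\begin{corollary}\label{cor}
{\rm (i)} There is a solution for all positions of the vortices if $\lm\ge CN^2/\rho^2$. If all vortices coincide, there is none for $\lm\le cN^2/(9\rho^2)$.

{\rm (ii)} If the vortices in $\bfR^2$ have mutual distances at least $d>0$, there is a solution for $\lm\ge C/d^2$.

{\rm (iii)} Let the $N$ vortices be independent and uniformly distributed in a fixed $\Omega$. There are $c',C'>0$ such that, with probability tending to $1$ as $N\to\infty$, there is no solution for $\lm\le c'N\ln N$ and there is one for every $\lm\ge C'N\ln N$.
\end{corollary}

So the order $N$ of $\lm_0$ is correct for evenly spread vortices. It is too small by a factor $\ln N$ for random ones, and by a factor $N$ in the worst case.

\begin{theorem}\label{th2}
There exist an admissible matrix $K^\tau=\left(\begin{smallmatrix}1&-a\\-b&1\end{smallmatrix}\right)$ with $a,b>0$, a square domain $\Omega$, vortex points, and a number $\lm_-\in(0,1)$ such that \eqref{I1} has a solution for $\lm=\lm_-$ and no solution for $\lm=1$. Consequently the set of $\lm$ for which \eqref{I1} is solvable is disconnected.
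\end{theorem}

\section{Proof of the existence theorem}

We first derive an upper bound and a convexity identity. We then prove nonexistence by showing that a region where one component nearly vanishes must grow without limit. For existence we group the vortices into clusters, build a scalar barrier, and run the gradient flow underneath it. In this section constants depend only on $K$ unless stated otherwise, and $\mu=\sum s_i$.

\subsection{Upper bound and convexity identity}

We have $\tK\one=\one$, $\tK_{ij}\le0$ for $i\ne j$, and $\tK^{-1}$ has positive entries with row sums $1$. Choose $\omega_i$ proportional to $R_i/P_i$ with $\sum\omega_i=1$. Then $\tK$ is self-adjoint for $\langle\mathbf a,\mathbf b\rangle=\sum\omega_ia_ib_i$, and
\[
\langle\mathbf a,\tK\mathbf a\rangle-\langle\mathbf a,\mathbf a\rangle=\tfrac12\sum_{i\ne j}\omega_i|\tK_{ij}|(a_i-a_j)^2\ge0 .
\]

\begin{lemma}\label{upper}
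Every solution satisfies $\langle\bU,\one\rangle\le1$. In particular $u_i\le A\equiv-\ln\min_j\omega_j$.
\end{lemma}

{\bf Proof.} Put $X=\langle\bU,\one\rangle$, $\mathbf y=\tK\bU$ and $Y=\langle\bU,\mathbf y\rangle\ge\langle\bU,\bU\rangle\ge X^2$. The $U_i$ are smooth. Where $X>1$, the Schwarz inequality gives
\begin{equation}\label{X}
\Delta X\ge\lm\sum\omega_iU_iy_i(y_i-1)\ge\lm Y(Y/X-1)>0 .
\end{equation}
Hence $\max X\le1$. $\square$

\medskip
Define $F=\sum\omega_i(\re^{u_i}-1-u_i)\ge0$. Self-adjointness of $\tK$ gives the identity of Bogomol'nyi type
\begin{equation}\label{F}
\Delta F=\sum\omega_iU_i\big(|\nabla u_i|^2+\lm Q_i^2\big)-4\pi\sum\omega_is_i .
\end{equation}

\subsection{Necessary condition}

The dilation $x\to\sqrt\lm\,x$ replaces $\lm$ by $1$ and $\Theta$ by $\Theta/\sqrt\lm$. So let $\lm=1$, and regard a given solution as a function on $\bfR^2$.

Let $\mathcal G_\kappa$ be the class of continuous functions $g:\bfR^2\to[0,\infty]$, finite off a discrete set, with the following property. Near each point $x$ with $g(x)<\infty$ there is a $C^2$ function $\tilde g\ge g$ such that
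\[
\tilde g(x)=g(x),\qquad \Delta\tilde g(x)\le\kappa\re^{-g(x)} .
\]
The next lemma takes the place of the missing comparison principle.

\begin{lemma}\label{convex}
There are $\kappa=\kappa(K)$ and $g_1,\dots,g_n\in\mathcal G_\kappa$ such that $(A-u_i)/\tK_{ii}\le g_i\le A-u_i$.
\end{lemma}

{\bf Proof.} Consider the polytope
\[
\mathcal P_i=\Big\{\mathbf p\in[0,1]^n\,\Big|\,\sum p_j=1,\ (\tK^\tau\mathbf p)_j\le0\text{ for }j\ne i\Big\},
\]
and put $g_i=\min_{\mathbf p\in\mathcal P_i}\sum_jp_j(A-u_j)$, with $0\cdot\infty=0$. The minimum is attained at a vertex, so $g_i$ is continuous. The unit vector $\mathbf e_i$ lies in $\mathcal P_i$, which gives the upper bound. For $\mathbf p\in\mathcal P_i$ we have $1=\sum_j(\tK^\tau\mathbf p)_j\le(\tK^\tau\mathbf p)_i\le\tK_{ii}p_i$, which gives the lower bound.

Let $g_i(x)<\infty$ and let $\mathbf p$ be a minimizer at $x$. Then $\tilde g=\sum p_j(A-u_j)$ is smooth near $x$, and $\Delta\tilde g=\sum_j(\tK^\tau\mathbf p)_jU_jQ_j$. Suppose $j\ne i$ and $(\tK^\tau\mathbf p)_j\ne0$. Then $(\mathbf p+t\mathbf e_j)/(1+t)\in\mathcal P_i$ for small $t>0$, so minimality gives $A-u_j(x)\ge g_i(x)$. The same inequality holds for $j=i$. Thus every nonzero term of $\Delta\tilde g(x)$ has $U_j\le\re^{A-g_i(x)}$, while $\bQ$ is bounded by Lemma \ref{upper}. $\square$

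\begin{lemma}\label{harnack}
Let $g\in\mathcal G_\kappa$ and $r\ge1$. If $g\le r$ at some point of $B(x,r)$, then the mean of $g$ over $B(x,r)$ is at most $C_\kappa r$.
\end{lemma}

{\bf Proof.} Let $E=\{g\le r\}$, $y\in B(x,r)\setminus E$ and $d=d(y)={\rm dist}(y,E)\le2r$. Let $\bar g$ be the mean of $g$ over $B(y,d/4)$. We claim that $\bar g\le Cr$.

In $B(y,d)$ the function $g+\kappa\re^{-r}(d^2-|\cdot-y|^2)/4$ is nonnegative and superharmonic, and the added term is at most $\kappa$. The mean value inequality on discs of radius $d/2$ gives $g\ge\bar g/4-\kappa\equiv7b$ on $\bar B(y,d/4)$. The claim follows if $b\le4d\sqrt{2\kappa}$, so assume the contrary.

On the annulus $d/4\le|\cdot-y|\le2d$ compare
\[
G=g+1-\re^{-g}\quad\text{with}\quad\varphi=b\big(2d/|\cdot-y|-1\big).
\]
We have $G\ge\varphi$ on the boundary, $\Delta\varphi>0$ and $|\nabla\varphi|\ge b/(2d)$. At a negative minimum of $G-\varphi$, the function $\tilde g$ would satisfy $|\nabla\tilde g|\ge b/(4d)>\sqrt{2\kappa}$ and
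\[
0<\Delta\varphi\le\Delta(\tilde g-\re^{-\tilde g})\le\re^{-g}\big(2\kappa-|\nabla\tilde g|^2\big)<0 .
\]
Hence $G\ge\varphi$. At a point of $E$ nearest to $y$ this gives $b\le r+1$, which proves the claim.

By Vitali's lemma, $B(x,r)\setminus E$ is covered by discs $B(y_k,d(y_k)/4)$ such that the discs $B(y_k,d(y_k)/20)\subset B(x,2r)$ are disjoint. Summing the claim over these discs proves the lemma. $\square$

\medskip
Call $B(x,r)$ \emph{void} if $r^2\sup_{B(x,r)}U_i\le\re^A$ for some $i$. Discs of radius $1$ are always void.

\begin{lemma}\label{growth}
There is $M=M(K)$ for which the following is impossible: some disc $B(x,r_0)$ with $r_0\ge1$ is void, and $\cN(x,r/2)\ge Mr$ for all $r\ge r_0$.

The same holds, with an absolute $M$, for a single function $u\le A=\ln2$ which is smooth apart from its logarithmic singularities and satisfies $\Delta u\ge-2\re^u+4\pi\mu$.
\end{lemma}

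{\bf Proof.} Suppose that $r\ge r_0$ and that $B(x,r)$ is void for the index $i$. The function $\phi=\sum_j(\tK^{-1})_{ij}(A-u_j)\ge0$ satisfies
\[
-\Delta\phi=4\pi\sum_j(\tK^{-1})_{ij}s_j-U_iQ_i\ge c\mu-Cr^{-2}\quad\text{in }B(x,r).
\]
Testing with $r^2-|\cdot-x|^2$, we see that the mean of $\phi$ over $B(x,r)$ is at least $cMr-C$. By Lemma \ref{convex}, $\phi\le C\sum g_j$. So, if $M$ is large, some $g_j$ has mean greater than $2C_\kappa r$ over $B(x,2r)$. Lemma \ref{harnack} then gives $g_j>2r$ throughout $B(x,2r)$. There $U_j\le\re^{A-2r}$, so $B(x,2r)$ is void.

By induction all discs $B(x,2^kr_0)$ are void. One index occurs infinitely often, and the corresponding $U_j$ vanishes identically, which is absurd. For the scalar statement use $g=\phi=A-u$. $\square$

\medskip
If $\Theta\ge2M$, Lemma \ref{growth} applies with $r_0=1$ at a point realizing \eqref{Theta}. This proves part (i) of Theorem \ref{th1}, with $c=1/(4M^2)$.

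\subsection{Clusters and a scalar barrier}

Constants in this subsection are absolute. Fix a smooth convex function $\chi$ with $\chi(t)=\frac12$ for $t\le\frac14$ and $\chi(t)=t$ for $t\ge\frac34$. Put $\chi_1(t)=\chi(t-1)-\frac12$.

\begin{lemma}\label{grad}
Let $\zeta\ge0$ satisfy $\Delta\zeta=f-4\pi\sum\delta_{p_j}$ in $\bfR^2$, with $0\le f\le1$. Then $|\nabla\zeta|\le C(t)$ on $\{\zeta\le t\}$.
\end{lemma}

{\bf Proof.} Green's formula in $B(x,1)$ gives $\zeta(x)+\frac14\ge2\sum\ln^+(1/|x-p_j|)$. So if $\zeta(x)\le t$, a disc about $x$ whose radius depends only on $t$ contains no $p_j$. Apply Harnack's inequality and the gradient estimate in this disc. $\square$

\begin{lemma}\label{barrier}
There is $C_0$ such that for every $\Lambda\ge C_0\Theta^2$ there is a periodic function $z\ge0$, with $z+\sum u_i^0$ smooth, satisfying
\[
\Delta z\le\Lambda\,1_{\{z\le2\}}\ \text{ off the vortices},\qquad|\{z>0\}\cap\Omega|\le C_0N^2/\Lambda .
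\]
\end{lemma}

{\bf Proof.} By dilation it suffices to construct $z$, with $\Delta z\le C1_{\{z\le2\}}$ and $|\{z>0\}\cap\Omega|\le CN^2$, when $\Theta$ is less than a small constant. We work on the torus and label the vortices, so that coincident ones are distinct objects.

Fix a smooth $h:[0,\infty)\to[0,1]$ which is positive exactly on $(0,3)$. For a set $\cC$ of $m$ vortices consider
\begin{equation}\label{zeta}
\Delta\zeta=h(\zeta)-4\pi\sum_{p\in\cC}\delta_p .
\end{equation}
For $k>\sup|h'|$ the map $\zeta\mapsto(k-\Delta)^{-1}(k\zeta-h(\zeta)+4\pi\sum_\cC\delta_p)$ preserves order. If \eqref{zeta} has a nonnegative supersolution, the iterates of $0$ increase to a solution $\zeta_\cC$ lying below all nonnegative supersolutions. In particular $\zeta_\cC$ increases with $\cC$.

Put $H_\cC=\{\zeta_\cC>1\}$. This open set contains $\cC$. Each of its components contains a point of $\cC$, because $\zeta_\cC$ is subharmonic elsewhere.

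\emph{Step 1. There are $C_2\ge C_1\ge1$ with the following property. If $\cC\subset\bar B(p,r/2)$ and $C_1m\le r\le\rho$, then $\zeta_\cC$ exists, and if moreover $H_\cC$ is connected, its diameter is at most $C_2m$.}

Use a complex coordinate centered at $p$. Let $G=-2\sum_{p_j\in\cC}\ln|T_j|$ in $B(p,r)$, where $T_j(x)=r(x-p_j)/(r^2-\bar p_jx)$, and let $G=0$ outside. Since $|T_j'|\le3/r$ and $|T_j|\ge\re^{-G/2}$, we have $|\nabla G|\le6(m/r)\re^{G/2}$. Off $\cC$, therefore, $\Delta\chi(G)=\chi''(G)|\nabla G|^2\le C(m/r)^2$, and this vanishes unless $\frac12\le\chi(G)\le\frac34$. So $\chi(G)$ is a supersolution if $C_1$ is large. Hence $\zeta_\cC$ exists, and $\zeta_\cC\le\frac12$ outside $B(p,r)$.

By Lemma \ref{grad}, every point of $\partial H_\cC$ is the center of a disc of fixed radius on which $\frac12<\zeta_\cC<\frac32$. These discs lie in $B(p,r)$. Since $\ito h(\zeta_\cC)=4\pi m$, at most $Cm$ of them can be disjoint. Thus $\partial H_\cC$ is covered by $Cm$ discs of fixed radius. A line meeting $H_\cC$ meets $\partial H_\cC$, so every orthogonal projection of $H_\cC$ has length at most $C_2m$. If $H_\cC$ is connected, this bounds its diameter.

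\emph{Step 2. Assume $\Theta<1/(6C_2)$. If a vortex $p$ satisfies}
\begin{equation}\label{chain}
\cN(p,t)\ge t/(2C_2)\quad\text{for }0<t\le2C_2m,
\end{equation}
\emph{then $2C_2m<\rho$.}

Otherwise $B(p,\rho)$ contains at least $\rho/(2C_2)$ vortices. For $t\ge\rho$ the disc $B(p,t)$ contains at least $t/(3\rho)$ disjoint translates of $B(p,\rho)$ by multiples of a shortest period. Hence $\cN(p,t)\ge t/(6C_2)$ for all $t>0$, contrary to the assumption.

\emph{Step 3.} Call a set $\cC$ of $m$ vortices a \emph{cluster} if $\zeta_\cC$ exists, $H_\cC$ is connected with diameter at most $C_2m$, and some $p\in\cC$ satisfies \eqref{chain}. A single vortex satisfies \eqref{chain} with $m=1$, so it is a cluster by Steps 1 and 2.

Let $\cC_1,\cC_2$ be disjoint clusters with $m_1\ge m_2$ elements, and suppose that $H_{\cC_1}$ meets $H_{\cC_2}$. Put $\cC=\cC_1\cup\cC_2$ and $m=m_1+m_2$, and let $p$ be the distinguished point of $\cC_1$. Then $\cC\subset\bar B(p,C_2m)$ and $C_2m\le2C_2m_1$. So $\cN(p,t)\ge m$ for $t\ge2C_2m_1$, and \eqref{chain} holds for $m$. By Step 2 we may apply Step 1 with $r=2C_2m$. The set $H_\cC$ contains the connected set $H_{\cC_1}\cup H_{\cC_2}\supset\cC$, so it is connected. Thus $\cC$ is a cluster.

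After finitely many mergers the vortices are partitioned into clusters whose sets $H_\cC$ are disjoint. Put $z=\sum_\cC\chi_1(\zeta_\cC)$. The summands have disjoint supports, of total area at most $CN^2$. Off the vortices, Lemma \ref{grad} gives
\[
\Delta\chi_1(\zeta_\cC)=\chi_1'(\zeta_\cC)h(\zeta_\cC)+\chi_1''(\zeta_\cC)|\nabla\zeta_\cC|^2\le C1_{\{\zeta_\cC\le3\}} .
\]
Since $\chi_1(3)\le2$, the lemma follows. $\square$

\subsection{Solution of the system and asymptotic behavior}

As a function of $\mathbf u\in\bfR^n$, the quantity $\sum\omega_iU_iQ_i^2$ is positive except at $\mathbf u=\mathbf 0$. Let $\gamma_0>0$ be its minimum on the compact set $\{1\le F\le5\}$. Suppose that $\Lambda\equiv\gamma_0\lm/4\ge C_0\Theta^2$. Take $z$ from Lemma \ref{barrier} and put $Z=1+2z$.

With $u_i=u_i^0+v_i$ and $\mathbf N=(N_1,\dots,N_n)^\tau$, consider the flow
\begin{equation}\label{flow}
\partial_t\bv=\Delta\bv+\lm\tK\mathrm U\bQ-4\pi\mathbf N/|\Omega|,\qquad u_i|_{t=0}=-\chi_1(-u_i^0-k).
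\end{equation}
The initial value of $\bv$ is smooth. Since $z+u_i^0$ is bounded below, we can take the constant $k$ so large that $0\le-u_i\le z$ at $t=0$. Then $X\le1$ and $F\le z<Z$ initially.

Along the flow, \eqref{X} and \eqref{F} hold with $\Delta-\partial_t$ in place of $\Delta$. Hence $X\le1$ persists, the nonlinearity is bounded, and the flow exists for all time.

The inequality $F<Z$ also persists. Indeed, $Z-F\to\infty$ at the vortices, locally uniformly in $t$. So a first contact would occur at another point, where
\[
\lm\sum\omega_iU_iQ_i^2\le(\Delta-\partial_t)F\le\Delta Z\le\tfrac12\gamma_0\lm\,1_{\{Z\le5\}} .
\]
This is impossible, because $F=Z\ge1$ at that point.

The bound $F<Z$ keeps $\bv$ bounded in $L^1(\Omega)$. Parabolic estimates then bound it in $C^{2,\alpha}(\Omega)$ for $t\ge1$. The action
\[
I(\bv)=\ito\Big\{\frac12\sum_{l=1}^2\langle\partial_l\bv,\tK^{-1}\partial_l\bv\rangle+\frac\lm2\langle\one-\bU,\bQ\rangle+\frac{4\pi}{|\Omega|}\langle\tK^{-1}\mathbf N,\bv\rangle\Big\}\ud x
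\]
is therefore bounded along the flow, and $\ud I/\ud t=-\ito\langle\partial_t\bv,\tK^{-1}\partial_t\bv\rangle\,\ud x$. So, along a sequence $t\to\infty$, $\partial_t\bv\to0$ in $L^2$ and $\bv$ converges in $C^2$. The limit solves \eqref{sys} and satisfies $F\le Z$. This proves part (ii).

Integrating \eqref{F} gives $\lm\ito\sum\omega_iU_iQ_i^2\,\ud x\le4\pi N$. On $\{z=0\}$ we have $F\le1$, so the integrand is at least $c|\bU-\one|^2$ there. The remaining set has area at most $CN^2/\lm$, and $\bU$ is bounded. This proves part (iii) and completes the proof of Theorem \ref{th1}.

\subsection{Proof of Corollary \ref{cor}}

Since $\cN(p,r)\le N$ for $r<\rho$, we have $\Theta\le N/\rho$. For coincident vortices, the translation argument of Step 2 gives $\Theta\ge N/(3\rho)$. For $d$-separated vortices, $\cN(p,r)=1$ when $r<d$, so $\Theta\le1/d$. This proves (i) and (ii).

For (iii), normalize $|\Omega|=1$ and let constants depend on $\Omega$. Take $k=\lceil\ln N\rceil$ and $\pi r^2=k/(\re^3N)$. The probability that a given vortex has $k$ others within distance $r$ is at most $(N\pi r^2)^k/k!\le N^{-2}$. So, with probability tending to $1$, $\Theta\le k/r\le C\sqrt{N\ln N}$.

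For the lower bound, note that $\Theta$ increases when points are added. We may therefore replace the vortices by a Poisson process of intensity $N/2$. Now put $k=\lfloor\frac12\ln N\rfloor$ and $d=(Nk/2)^{-1/2}$. Divide a disc of radius $kd$ into $k$ concentric rings of width $d$. The $j$th ring has mean count at least $j/k$, so all the rings are occupied with probability at least
\[
\prod_{j=1}^k\frac j{2k}\ge(2\re)^{-k}\ge N^{-0.9}.
\]
The torus contains $cN/k$ disjoint such discs. With probability tending to $1$, one of them has all its rings occupied. A point $p$ of its innermost ring satisfies $\cN(p,r)\ge c\min\{r/d,k\}$ for all $r$.

Next divide $\Omega$ into congruent cells, similar to $\Omega$, with mean count between $20\ln N$ and $40\ln N$. By Chernoff's bound, with probability tending to $1$ every cell contains at least half its mean count. Then $\cN(p,r)\ge cNr^2\ge cr/d$ for $r\ge Ckd$. Hence $\Theta\ge c/d\ge c\sqrt{N\ln N}$, and Theorem \ref{th1} applies. $\square$

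\section{Absence of a critical value}

We now prove Theorem \ref{th2}. In the example, each multiple vortex lies in a circular hole where its component nearly vanishes. As $\lm$ increases, a very large hole of $u_2$ shrinks, and its wall enters a smaller hole of $u_1$. This pushes the opposite side of the smaller hole outward, into a sparse lattice of vortices, where Lemma \ref{growth} applies.

\subsection{Reduction to a triangular system}

We use the unknowns of \eqref{I1} and write $w_i=\re^{u_i}$. With $\sigma_1=w_1(1+aw_2-w_1)$ and $\sigma_2=w_2(1+bw_1-w_2)$, the system reads
\begin{equation}\label{ab}
\Delta u_1=-\lm(\sigma_1-a\sigma_2)+4\pi s_1,\qquad\Delta u_2=-\lm(\sigma_2-b\sigma_1)+4\pi s_2 .
\end{equation}
Throughout, $0<a<\frac12$, $0\le b<1$ and $N_1,N_2\ge1$. For $b>0$ the matrix is admissible, with $P={\rm diag}\{a,b\}$. For $b=0$ we put $q=1+aw_2$ and obtain
\begin{align}
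\Delta u_2+\lm w_2(1-w_2)&=4\pi s_2,\label{T2}\\
\Delta u_1+\lm w_1(q-w_1)&=a\lm w_2(1-w_2)+4\pi s_1.\label{T1}
\end{align}
Here the maximum principle gives $w_2\le1$ and $w_1\le1+a$.

\begin{lemma}\label{bsmall}
If \eqref{T2}--\eqref{T1} has no solution, then \eqref{ab}, with the same data, has none for small $b>0$.
\end{lemma}

{\bf Proof.} In rank two every solution satisfies $U_i=w_i/R_i\le1$ (compare \cite{NT}). Indeed, suppose that the larger of $\max U_1,\max U_2$ exceeds $1$ and is attained by $U_i$ at $x$, and let $j\neq i$. At $x$ we have $-Q_i\ge U_i-1$ and $-Q_j\le U_j-1$, so $\Delta u_i\ge\lm U_i(U_i-1)>0$, a contradiction.

Thus $w_i$ and $\Delta v_i$ are bounded as $b\to0$. Also $\lm\ito\sigma_i\ge4\pi N_i$, which prevents $v_i\to-\infty$. So a sequence of solutions with $b\to0$ would subconverge to a solution with $b=0$. $\square$

\subsection{The second component}

Let $m$ be a large integer, $s_2=m^2\delta_0$ and $\Omega=\bfR^2/L\mathbb Z^2$. We use the known fact \cite{CHMY,Choe} (see also \cite[Theorem B]{HL}) that on $\bfR^2$, equation \eqref{T2} with $\lm=1$ and one vortex point has exactly one solution $u_*$ tending to $0$ at infinity. This solution is negative and radial, and it decays exponentially. Put $w_*=\re^{u_*}$.

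We have $0<ru_*'<2m^2$. Integrating $(ru_*')'=-rw_*(1-w_*)$ against $1$ and against $ru_*'$ gives
\[
\int_{\bfR^2}w_*(1-w_*)\,\ud x=4\pi m^2,\qquad\int_{\bfR^2}(1-w_*)^2\,\ud x=4\pi m^4 .
\]
Define $r_*$ by $w_*(r_*)=\frac12$. Since $|(1-w_*)^2-1_{\{r<r_*\}}|\le4w_*(1-w_*)$, we get $r_*=2m^2+O(1)$. The function $u_*'^2-(1-w_*)^2$ decreases to $0$, so $u_*'\ge1-w_*$. Hence
\begin{equation}\label{wall}
w_*\le\re^{r-r_*},\qquad1-w_*\le\re^{r_*-r}.
\end{equation}

\begin{lemma}\label{dich}
Fix $m$ and $\delta\in(0,\frac14)$. There is $\varrho$ with the following property. For large $L$ and every solution of \eqref{T2} with $\frac12\le\lm\le1$, there are at most $\varrho$ disjoint closed discs, of radii at most $\varrho$, outside which either {\rm(A)} $w_2<\delta$ everywhere or {\rm(B)} $w_2>1-\delta$ everywhere. For fixed $\lm$, solutions of type {\rm(B)} satisfy $w_2(x)\to w_*(\sqrt\lm\,x)$ locally uniformly as $L\to\infty$.
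\end{lemma}

{\bf Proof.} We have $\lm\ito w_2(1-w_2)=4\pi m^2$. By Lemma \ref{grad} applied to $-u_2$, the set $\{\delta\le w_2\le1-\delta\}$ is covered by at most $\varrho=C(\delta)m^2$ closed unit discs. Repeatedly replace two intersecting discs by one containing both, with the sum of their radii. For large $L$ the complement of the resulting disjoint discs is connected, which gives the alternative.

In case (B), $w_2>1-\delta$ at a point within bounded distance of $0$. By Harnack's inequality, subsequences converge locally to solutions on $\bfR^2$. Such a limit has $w\ge1-\delta$ outside a bounded set and $\int w(1-w)<\infty$. By Lemma \ref{grad} it tends to $1$ at infinity, so it is $w_*(\sqrt\lm\,x)$. $\square$

\subsection{Comparison functions for the first component}

Near a vortex of $u_1$ of multiplicity $m$, located at $\hat x$, we use the coordinate $y=\vep(x-\hat x)$ with $\vep=1/(2m)$, and write $B_t=\{|y|<t\}$. Derivatives without a subscript are taken in $y$. For functions $\vartheta>0$ and $\psi$, put $W=(1+\re^{-\psi/\vep})^{-1}$ and $u=\ln(\vartheta W)$. Direct computation gives
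\begin{equation}\label{E}
\begin{split}
\Delta_xu+\lm\re^u(q-\re^u)={}&W(1-W)\big(\lm\vartheta q-|\nabla\psi|^2\big)+\lm\vartheta(q-\vartheta)W^2\\
&+\vep(1-W)\Delta\psi+\vep^2\Delta\ln\vartheta .
\end{split}
\end{equation}
If $\psi-\ln|y|$ is smooth, then $u$ has the singularity of a vortex of multiplicity $m$ at $y=0$.

\begin{lemma}\label{slide}
Fix $\delta>0$, $C>0$ and a smooth $\vartheta\le2$ on $\bar B_2$ which equals $2$ near $\partial B_2$. Let $m$ be large, and let $u_1$ solve \eqref{T1} with $\lm=1$, $0\le w_2\le1$, $w_1\le\frac32$ and $q\le\vartheta-\delta$. Suppose that $\psi-\ln|y|$ is smooth on $\bar B_2$, that $\psi\ge\delta$ on $\partial B_2$, that $|\nabla\psi|+|\Delta\psi|\le C$ on $\{\psi\ge\delta\}$, and that
\[
|\nabla\psi|\ge\vartheta,\qquad\Delta\psi\le a\vep^{-1}w_2(1-w_2)-\delta\qquad\text{on }\{\psi\le\delta\}\setminus\{0\}.
\]
Then $w_1\le2\re^{\psi/\vep}$ in $B_2$.
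\end{lemma}

{\bf Proof.} For $t\ge0$ let $u^t=\ln(\vartheta W)$, with $W$ formed from $\psi+t$. Subtract $aw_2(1-w_2)$ from the right side of \eqref{E}. On $\{\psi\le\delta\}$ the result is at most $-\delta W^2-\vep\delta(1-W)+O(\vep^2)$. On $\{\psi\ge\delta\}$ it is at most $-\delta+o(1)$, because $1-W\le\re^{-\delta/\vep}$ there. So, for large $m$, every $u^t$ is a strict supersolution of \eqref{T1} with a margin of order $\vep$. Also $u^t>u_1$ on $\partial B_2$.

At a nonnegative maximum of $u_1-\ln\vartheta$ we would have $\delta\le\Delta_xu_1\le O(\vep^2)$. Hence $u_1<\ln\vartheta$, and so $\max(u_1-u^t)<0$ for large $t$. The difference $u_1-u^t$ is smooth at $y=0$ and tends to $-\infty$ at any other vortex. Its maximum is continuous in $t$ and cannot equal $0$, since $\Delta_x(u_1-u^t)>0$ at a point of contact. Therefore $u_1<u^0\le\ln2+\psi/\vep$. $\square$

\begin{lemma}\label{push}
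There is $\beta\in(0,\frac12)$ such that for every sufficiently small $a>0$ there are $\gamma,\delta,c\in(0,\frac14)$ with the following property. Let $m$ be large, and let $(u_1,u_2)$ solve \eqref{T2}--\eqref{T1} with $\lm=1$ and with a vortex of $u_1$ of multiplicity $m$ at $\hat x$.

{\rm(A)} If $w_2\le\delta$ on $\bar B_2$, then $w_1\le2\re^{-cm}$ on a disc of $y$-radius $c$ centered outside $\bar B_{1-a/2}$.

{\rm(B)} If $\hat x=x_0\equiv(2m^2-2m\cos\beta,0)$ and $\sup_{B_2}|w_2-w_*|$ is small enough, depending on $m$, then the same holds on a disc centered outside $\bar B_{1+\gamma}$.
\end{lemma}

{\bf Proof.} For (A), take $\psi=\ln(|y|/(1-a/4))-\delta|y|^2$, and let $\vartheta=1+2\delta$ on $B_{3/2}$ and $\vartheta\ge1+2\delta$ elsewhere. Lemma \ref{slide} applies if $\delta$ is small compared with $a$, and $\psi<0$ on $\bar B_{1-a/4}$.

For (B), identify $y$ with a complex number. The harmonic function
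\[
\mathsf N(y)=\frac1{2\pi}{\rm Re}\Big(\frac{2\ln(1+y)}y-1\Big)=\frac1{2\pi}\Big(1+2\,{\rm Re}\sum_{k\ge1}\frac{(-y)^k}{k+1}\Big)
\]
has the property that $(1+r\partial_r)\mathsf N$ is the Poisson kernel of $B_1$ with pole $-1$. Thus
\begin{equation}\label{robin}
\eta(-1)=\int_{\partial B_1}\mathsf N(\partial_r\eta+\eta)\,\ud s-\int_{B_1}\mathsf N\Delta\eta
\end{equation}
for continuous $\eta$ which are smooth near $\partial B_1$ and whose Laplacian is a measure.

Let $\Gamma$ be the chord $B_1\cap\{y_1=\cos\beta\}$, and let $\Gamma'$ be the arc $\{\re^{{\rm i}\theta}:|\theta|\le\beta\}$. On $\Gamma$, in polar coordinates,
\[
1-r=\tfrac12(\beta^2-\theta^2)+O(\beta^4),\qquad\ud s=\big(1-\tfrac12\beta^2+\theta^2+O(\beta^4)\big)\ud\theta .
\]
Since $\partial_r\mathsf N=-\mathsf N$ on $\Gamma'$, it follows that
\[
\int_\Gamma\mathsf N\,\ud s-\int_{\Gamma'}\mathsf N\,\ud s=\int_{-\beta}^\beta\mathsf N(\re^{{\rm i}\theta})\frac{\theta^2}2\,\ud\theta+O(\beta^5)=\frac{2\ln2-1}{6\pi}\beta^3+O(\beta^5).
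\]
Fix $\beta$ so that this is positive. By \eqref{robin} we can then choose a small $\nu\in(0,\frac14)$, a function $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$, and a smooth $\xi=\xi(y_1)\in[0,1]$ equal to $1$ for $y_1\ge\cos\beta-\nu$, such that the solution of
\[
\Delta\eta=\varphi\,\ud s|_\Gamma-\nu\ \text{ in }B_1,\qquad\partial_r\eta+\eta=\xi+2\nu\ \text{ on }\partial B_1
\]
has $\eta(-1)<0$. Write $\eta=V+\eta_0$, where $V$ is the logarithmic potential with $\Delta V=\varphi\,\ud s|_\Gamma$. Extend $\eta_0$ smoothly to $\bar B_2$. Then $\Delta\eta_0\le-\nu/2$ in a neighborhood of $\bar B_1$. None of these objects depends on $a$ or $m$.

By \eqref{wall}, the relation $r_*=2m^2+O(1)$ and the value of $\int w_*(1-w_*)$, the measures $\vep^{-1}w_*(1-w_*)\,\ud y$ converge weakly in $B_2$, as $m\to\infty$, to arclength on $\{y_1=\cos\beta\}$. Let $V_m$ be the potential of $\varphi\vep^{-1}w_*(1-w_*)$. The functions $\vep u_*$ are bounded in $C^1(\bar B_2)$, and
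\[
\Delta(V_m+\vep\varphi u_*)=2\vep\nabla\varphi\cdot\nabla u_*+\vep u_*\Delta\varphi .
\]
So the $V_m$ are uniformly Lipschitz. They converge to $V$ uniformly, and in $C^2$ away from the support of $\varphi$. Put
\[
\psi=\ln|y|+a(V_m+\eta_0),\qquad\vartheta=1+a(\xi+\nu)\ \text{ on }B_{3/2},
\]
and extend $\vartheta$ so that $1+a(\xi+\nu)\le\vartheta\le2$, with $\vartheta=2$ near $\partial B_2$. For large $m$, \eqref{wall} gives $q\le\vartheta-a\nu/2$.

We check the slope condition on $\{\psi\le a^2\}$, where $|y|\le1-a\eta+O(a^2)+o(1)$. Here $o(1)$ refers to $m\to\infty$. Let $C'$ be a large constant independent of $a$. If $|y|\le1-C'a$, then $|\nabla\psi|\ge1+2a\ge\vartheta$. Otherwise $|y|=1+O(a)$, and
\[
\partial_r\psi\ge1+a(\eta+\partial_r\eta)+O(a^2)+o(1)=1+a(\xi+2\nu)+O(a^2)+o(1)\ge\vartheta
\]
for small $a$ and large $m$. On the same set $\Delta\psi\le a\vep^{-1}w_*(1-w_*)-a\nu/2$. The set $\{\psi\ge a^2\}$ contains $\partial B_2$ and stays away from $0$ and from the support of $\varphi$. So Lemma \ref{slide} applies, with $a^2$ in place of $\delta$, once $w_2$ is close enough to $w_*$.

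Finally, $\psi(-1)\to a\eta(-1)<0$. Hence $\psi$ is bounded above by a negative constant on a fixed disc about $-1-2\gamma$, if $\gamma$ is small. $\square$

\subsection{The vortices and nonexistence}

We need an absolute length $\ell$ and a function $v<0$ on the square of side $\ell$ centered at $0$, equal to $-\frac12$ near the boundary, such that
\begin{equation}\label{cell}
\Delta v+\tfrac12\re^v(1-\re^v)\ge4\pi\delta_0+\alpha
\end{equation}
for some $\alpha>0$. Let $G=2\ln^+(\ell/(3|x|))$. For large $\ell$, the function $-\chi(G)$ satisfies \eqref{cell} with $\alpha=0$, and strictly so where $G\le1$. Add a small multiple of a smooth function, compactly supported in the square, whose Laplacian is positive on $\{G\ge1\}$. This gives $v$.

Fix $a<\alpha$ so small that Lemma \ref{push} holds, and fix the corresponding $\gamma,\delta,c$. Take $m$ large and let $\varrho$ be given by Lemma \ref{dich}. Choose $J>\varrho$ points $x_1,\dots,x_J$ whose distances from each other and from $0$ exceed $10(\varrho+m^2)$. Let $D_0$ be the closed disc about $x_0$ of radius $2m(1+\gamma)$. For $j\ge1$ let $D_j$ be the closed disc about $x_j$ of radius $2m(1-a/2)$. Finally let $L$ be a large multiple of $\ell$, and tile $\Omega$ by squares of side $\ell$.

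The vortices of $u_1$ are $x_0,\dots,x_J$, each of multiplicity $m$, together with a simple vortex at the center of every square which meets no $D_j$.

Suppose that \eqref{T2}--\eqref{T1} has a solution with $\lm=1$. In case (A) of Lemma \ref{dich}, each exceptional disc meets at most one of the discs $\bar B(x_j,4m)$ with $j\ge1$. So Lemma \ref{push}(A) applies at some $x_j$. In case (B), Lemma \ref{push}(B) applies at $x_0$, since $L$ is large. In both cases $w_1\le2\re^{-cm}$ on a disc $B(x,2cm)$ whose center lies outside all the $D_j$. For large $m$ this disc is void.

The discs $D_j$ and their periodic copies have radii at most $4m$ and are more than $m^2$ apart. Hence, for $r\ge2cm$, the disc $\bar B(x,r/2)$ contains at least $c''r^2/\ell^2$ simple vortices of $u_1$, with $c''$ absolute. For large $m$ this exceeds $Mr$. Since $u_1\le\ln2$ and $\Delta u_1\ge-2\re^{u_1}+4\pi s_1$, the scalar form of Lemma \ref{growth} gives a contradiction. By Lemma \ref{bsmall}, the system \eqref{ab} has no solution for $\lm=1$ and small $b>0$.

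\subsection{Existence at a smaller coupling}

Put $\lm'=(1-4/m)^2$, $\lm_-=(1-3/m)^2$ and $\lm''=(1-2/m)^2$. For large $L$, Theorem \ref{th1} with $n=1$ gives a solution $\underline u_2$ of \eqref{T2} at $\lm'$, and part (iii) shows that it is of type (B). It is a subsolution at $\lm''$, so monotone iteration from $0$ gives a solution $\bar u_2\ge\underline u_2$ at $\lm''$, also of type (B). At $\lm=\lm_-$ these are a subsolution and a supersolution, and neither is a solution.

By Lemma \ref{dich} and \eqref{wall}, for large $L$ every $u_2$ between $\underline u_2$ and $\bar u_2$ satisfies
\begin{equation}\label{flat}
w_2\le\re^{-m/2}\ \text{ on }D_0,\qquad1-w_2\le\re^{-m/2}\ \text{ on }D_1,\dots,D_J .
\end{equation}
Indeed, the wall of $\bar u_2$ has radius $2m^2+4m+O(1)$, while $D_0\subset B(0,2m^2+3m)$. The wall of $\underline u_2$ has radius less than $3m^2$.

We construct a function $\underline u_1<\ln2$ which is a strict subsolution of \eqref{T1} at $\lm_-$, with a positive margin, for all such $u_2$. In the squares carrying a simple vortex we use translates of $v$. Outside these squares and the $D_j$ we put $\underline u_1=-\frac12$. In both regions \eqref{cell} gives the inequality, since $a\lm w_2(1-w_2)\le\alpha/4$.

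In $D_j$ use the coordinate $y$ centered at $x_j$, so that $D_j=\bar B_T$. Put $q_0=1$ if $j=0$ and $q_0=1+a$ otherwise. In both cases $Tq_0>1$. Fix $1/q_0<t<t'<T$ and a small $\delta'>0$ with $(1/t+2\delta't)^2<q_0(q_0-\delta')$. Put
\[
\psi=\ln(|y|/t)+\delta'(|y|^2-t^2),\qquad\underline u_1=\ln\vartheta+\varphi\ln W .
\]
Here $\vartheta$ is smooth with $\re^{-1/2}\le\vartheta\le q_0-\delta'$, and $\varphi$ is a cutoff. We take $(\vartheta,\varphi)=(q_0-\delta',1)$ on $B_{t'}$ and $(\vartheta,\varphi)=(\re^{-1/2},0)$ near $\partial B_T$.

For large $m$, the first term on the right of \eqref{E} is nonnegative near $|y|=t$ and exponentially small elsewhere. The sum of the second and third terms is at least a fixed positive multiple of $\vep$, and the fourth is $O(\vep^2)$. The error due to $\varphi$ is exponentially small, and so is $w_2(1-w_2)$ by \eqref{flat}. Hence $\underline u_1$ is a strict subsolution in $D_j$ as well. The constant $\bar u_1=\ln2$ is a strict supersolution.

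For $\lm=\lm_-$ and large $k$, define
\[
\mathcal T_b(u_1,u_2)=(k-\Delta)^{-1}\big(ku_1+\lm(\sigma_1-a\sigma_2)-4\pi s_1,\ ku_2+\lm(\sigma_2-b\sigma_1)-4\pi s_2\big)
\]
on the closed convex set $\{\underline u_i\le u_i\le\bar u_i,\ i=1,2\}\subset L^1(\Omega)^2$. This map is continuous and compact. The $i$th component of $\mathcal T_0$ is increasing in $u_i$, and the kernel of $(k-\Delta)^{-1}$ has a positive lower bound. Hence, for some $\delta''>0$ and all $\mathbf u$ in the set,
\[
\underline u_i+\delta''\le\mathcal T_0(\mathbf u)_i\le\bar u_i-\delta'',\quad i=1,2 .
\]
Since $|\mathcal T_b-\mathcal T_0|\le Cb$ pointwise, $\mathcal T_b$ maps the set into itself for small $b>0$. Schauder's theorem gives a fixed point, which solves \eqref{ab} at $\lm_-$.

There is no solution at $\lm=1>\lm_-$, while Theorem \ref{th1} gives solutions for all large $\lm$. The proof of Theorem \ref{th2} is complete.

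\section{Concluding remarks}

For a semisimple Lie algebra the system splits into its simple factors, and Theorem \ref{th1} applies to each factor with its own $\Theta$. The quantized integrals of \cite{HY,HLY} hold for all solutions, by integration of the equations. We have not optimized $c$ and $C$, and for evenly spread vortices the explicit bound $\lm_0$ may be numerically better than $c\,\Theta^2$.

After normalization, the matrix of Theorem \ref{th2} belongs to the tridiagonal class described at the end of \cite{HY}. It is not a Cartan matrix, since the construction needs $a$ and $b$ to be small. We have not decided whether the set of couplings admitting a solution is always a half-line for $SU(n+1)$ with $n\ge2$. Theorem \ref{th1} confines any gaps in that set to the interval $(c\,\Theta^2,C\Theta^2)$, and Theorem \ref{th2} shows that admissibility of $K$ alone cannot exclude them.

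\end{document}
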